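\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{\bf Eternal solutions without symmetry and large time behavior for a reaction-diffusion equation with weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the non-negative solutions to
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad m>1,\quad 0<p<1,\quad \sigma=\frac{2(1-p)}{m-1},
$$
in $\real^N$, with no assumption of symmetry or of behavior at infinity. We prove that every \emph{eternal solution} is determined by its positivity set. For $m+p\geq2$, the exponential self-similar solution with minimal exponent is radial and unique up to time translation, except when $N=1$ and $m+p=2$. For every larger exponent there are non-radial ones, and any small H\"older perturbation of a sphere, of the optimal order $2(1-p)/(m-p)$, is a free boundary. Minimal solutions to the Cauchy problem converge to a self-similar solution with minimal exponent, exponentially if $m+p>2$ and at the sharp rate $1/t$ if $m+p=2$, $N\geq2$. If $m+p<2$, no non-trivial solution is global.
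\end{abstract}

\section{Introduction}

This paper classifies the \emph{eternal solutions} to the equation
\begin{equation}\label{eq1}
\cL u:=u_t-\Delta u^m-|x|^{\sigma}u^p=0,\qquad x\in\real^N,\ N\geq1,
\end{equation}
in the range
\begin{equation}\label{exp}
m>1,\qquad 0<p<1,\qquad \sigma=\frac{2(1-p)}{m-1},
\end{equation}
and identifies those which govern the Cauchy problem for large times. We set
$$
a=\frac{2}{m-1},\qquad n=\frac{1}{1-p},\qquad \gamma=\frac{2(1-p)}{m-p},
$$
and note that $\gamma\leq1$ exactly when $m+p\geq2$. For this value of $\sigma$, Eq. \eqref{eq1} is invariant under the scaling $u\mapsto\lambda^{-a}u(\lambda x,t)$, which does not act on time. Its natural self-similar solutions are therefore
\begin{equation}\label{SSS}
u(x,t)=e^{\alpha t}f(e^{-\beta t}x).
\end{equation}

Iagar and S\'anchez \cite[Theorems 1.1--1.3]{IS} classified the \emph{radial, compactly supported} profiles with $f(0)>0$ and $(f^m)'=0$ at the edge of the support. There are none if $m+p<2$. If $m+p\geq2$, there is $\beta^*>0$, equal to $2\sqrt m$ when $m+p=2$, such that they exist if and only if $\alpha=a\beta$ and $\beta\geq\beta^*$, and they are unique up to scaling. Let $f_\beta$ be the one which is positive precisely for $r=|\xi|<1$. If $m+p>2$, then as $r\to1$
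\begin{equation}\label{types}
f_{\beta^*}(r)\sim C(1-r)^{1/(m-1)},\qquad f_\beta(r)\sim C(1-r)^{n}\quad\hbox{for }\beta>\beta^*.
\end{equation}
We use these existence results, and we write $\alpha^*=a\beta^*$ and $U_*(x,t)=e^{\alpha^*t}f_{\beta^*}(e^{-\beta^*t}|x|)$.

The classification was later carried over to fast diffusion \cite{IS22}, to singular weights \cite{ILS}, to equations with a density \cite{ISrad} and to absorption \cite{IL}. These classifications concern radial profiles and rest on ordinary differential equations. As for general solutions, de Pablo and V\'azquez \cite{dPV90,dPV91,dPV92} showed for $\sigma=0$ that uniqueness fails when $m+p\geq2$, that there is a minimal solution, and that in one dimension the interface can be prescribed. Iagar, Mu\~noz and S\'anchez \cite{IMS} obtained such results, locally in time, for the weight $(1+|x|)^\sigma$. Convergence to fronts is known for porous medium equations with Lipschitz reactions \cite{DQZ,Ga,LZ}. To our knowledge, neither the non-radial eternal solutions nor the large time behavior of \eqref{eq1}--\eqref{exp} have been studied.

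\begin{definition}
A \textbf{solution} (subsolution, supersolution) on a time interval $I$ is a continuous function $u\geq0$ on $\real^N\times I$ with $\cL u=0$ ($\leq0$, $\geq0$) in the sense of distributions. It is \textbf{global} if $\sup I=\infty$ and \textbf{eternal} if $I=\real$. A global solution is \textbf{minimal} if, for each $t_1\in I$, it is the smallest solution on $[t_1,\infty)$ with initial value $u(t_1)$. A \textbf{profile} is a function $f\not\equiv0$ such that \eqref{SSS} is a solution for some $\alpha,\beta\in\real$. This solution is \textbf{critical} if $(\alpha,\beta)=(\alpha^*,\beta^*)$.
\end{definition}

Nothing is required as $|x|\to\infty$. We put
$$
\cP(u)=\{(x,t):x\neq0,\ u(x,t)>0\},\qquad R_u(t)=\sup\{|x|:u(x,t)>0\},
$$
with $R_u(t)=0$ if $u(t)\equiv0$. Our first result covers all eternal solutions, whether self-similar or not.

\begin{theorem}[Eternal solutions and positivity sets]\label{th.1}
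Assume \eqref{exp}.

(a) If $u$, $\overline u$ are eternal solutions and $\cP(u)\subseteq\cP(\overline u)$, then $u\leq\overline u$.

(b) For every eternal supersolution $Z$ there is a unique eternal solution $u$ with $\cP(u)=\cP(Z)$.
\end{theorem}

Thus an eternal solution is radial, or self-similar, as soon as its positivity set is. Below, $[h]_\gamma$ is the H\"older seminorm on $\mathbb S^{N-1}$, and we call $N=1$, $m+p=2$ the \emph{exceptional case}.

\begin{theorem}[Classification of profiles when $m+p\geq2$]\label{th.2}
Assume \eqref{exp} and $m+p\geq2$. Every profile has $\alpha=a\beta$, $\beta\geq\beta^*$, and
$$
\{f>0\}=\{r\theta:\theta\in\mathbb S^{N-1},\ 0\leq r<e^{h(\theta)}\},\qquad [h]_\gamma\leq C(m,p,N)\beta.
$$
It is determined by $\beta$ and $h$. Let $\cH_\beta$ be the set of functions $h$ so obtained.

(a) Outside the exceptional case, $\cH_{\beta^*}$ consists of the constants. That is, the critical solutions are the \textbf{radial} solutions $U_*(x,t+\tau)$, $\tau\in\real$.

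(b) If $\beta>\beta^*$, or if $\beta=\beta^*$ in the exceptional case, there is $\eps>0$ such that $\cH_\beta$ contains \textbf{every} $h$ with $[h]_\gamma\leq\eps$.
\end{theorem}

\noindent\textbf{Remark.} The uniqueness in \cite{IS} thus survives without symmetry only for the minimal exponent. For $N\geq2$ and $\beta>\beta^*$ the profiles form an infinite-dimensional family, and the exponent $\gamma$ is optimal. If moreover $m+p>2$, the free boundary may be nowhere differentiable.

\begin{theorem}[Large time behavior when $m+p\geq2$]\label{th.3}
Assume \eqref{exp} and $m+p\geq2$, and let $u\not\equiv0$ be a global solution.

(a) Either $e^{-\beta^*t}R_u(t)\to\infty$ as $t\to\infty$, or there are a critical solution $U$ and $\delta(t)\to0$ such that, for large $t$,
\begin{equation}\label{conv}
U(x,t-\delta(t))\leq u(x,t)\leq U(x,t+\delta(t))\qquad\hbox{for all }x\in\real^N.
\end{equation}

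(b) Every continuous, compactly supported $u_0\geq0$ is the initial value of a minimal solution. If $u$ is minimal, then \eqref{conv} holds, with
$$
\delta(t)=O(e^{-\mu t})\ \hbox{ if }m+p>2,\qquad \delta(t)=O(1/t)\ \hbox{ if }m+p=2,\ N\geq2,
$$
where $\mu=\mu(m,p,N)>0$. The rate $1/t$ cannot be improved.

(c) The non-trivial minimal eternal solutions are exactly the critical solutions.
\end{theorem}

Estimate \eqref{conv} gives both $e^{-\alpha^*t}\|u(t)-U(t)\|_\infty\to0$ and the convergence of the rescaled free boundary. In contrast with the Fisher-KPP equation \cite{Br}, there is no logarithmic delay, even for $m+p=2$. In the remaining range we have:

\begin{theorem}[Non-existence when $m+p<2$]\label{th.4}
Assume \eqref{exp} and $m+p<2$. Then the only global supersolution is $u\equiv0$.
\end{theorem}

Two points are left open. Between the two H\"older balls of Theorem \ref{th.2}, we know $\cH_\beta$ only through the supersolution criterion of Theorem \ref{th.1}(b). We also give no rate of convergence in the exceptional case.

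\medskip

\noindent\textbf{Organization of the paper.} Phase planes are not available without symmetry, and the comparison principle fails for \eqref{eq1}. Section \ref{sec.est} isolates two situations in which comparison does hold and derives universal estimates. Section \ref{sec.sets} proves Theorem \ref{th.1} by combining an $L^1$ estimate with the sliding method of \cite{BN}. Sections \ref{sec.large} and \ref{sec.equal} treat convergence for $m+p>2$ and $m+p=2$. The mechanisms are opposite: in the first range a perturbation passes from the interior to the interface, and in the second from the interface to the interior. In both, the rates come from a squeezing argument in the spirit of \cite{Ch}. Theorems \ref{th.2} and \ref{th.3} are proved in Section \ref{sec.proofs}, and Theorem \ref{th.4} in Section \ref{sec.lower}.

\section{Comparison and universal estimates}\label{sec.est}

We rely on three standard facts. Here $D$ is a smooth bounded open set.

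\smallskip

\noindent(F1) Let $z_1,z_2\geq0$ be continuous on $\overline D\times[t_1,t_2]$, with $z_1\leq z_2$ on $\partial D\times[t_1,t_2]$. If $\partial_tz_1-\Delta z_1^m\leq g_1$ and $\partial_tz_2-\Delta z_2^m\geq g_2$ in distributions, with $g_i$ bounded, then
$$
\int_D(z_1-z_2)_+(t)\leq\int_D(z_1-z_2)_+(t_1)+\int_{t_1}^t\!\int_D(g_1-g_2)_+.
$$
This is the usual duality estimate, see \cite{ACP} and \cite[Chapter 6]{V}.

\smallskip

\noindent(F2) The Dirichlet problem in a ball for $z_t-\Delta z^m=g$ has a continuous solution if the data are continuous and $g\geq0$ is bounded, or is a Lipschitz function of $z$. Solutions with locally uniformly bounded $z$ and $g$ are locally equicontinuous, up to the initial time if the initial value is fixed \cite{DiB,Sa}.

\smallskip

\noindent(F3) Where a solution to \eqref{eq1} is positive, it is classical and obeys Schauder estimates. Hence the difference of two ordered positive solutions solves a linear, locally uniformly parabolic equation. It satisfies the strong maximum principle and the Harnack inequality \cite{Lbook}.

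\smallskip

The \emph{pressure} of $u$ is $v=\frac{m}{m-1}u^{m-1}$. Where $u>0$,
\begin{equation}\label{press}
u_t-\Delta u^m=\frac{u}{(m-1)v}\left(v_t-(m-1)v\Delta v-|\nabla v|^2\right).
\end{equation}
If a barrier has a Lipschitz pressure and a smooth interface, then it and its flux $u\nabla v$ vanish at the interface. It then suffices to check the differential inequality where it is positive.

Call a subsolution $z$ \emph{tame} if $z_t-\Delta z^m\leq|x|^\sigma\min\{z^p,Lz\}$ for some $L$. This holds, for instance, if $z_t-\Delta z^m\leq0$ wherever $z$ is small.

\begin{lemma}[Comparison]\label{lem.comp}
Let $z$ be a subsolution and $Z$ a supersolution in $D\times[t_1,t_2]$, with $z\leq Z$ on the parabolic boundary. Then $z\leq Z$ if

(i) $z$ is tame, or

(ii) $|x|^\sigma Z^{p-1}\leq L$ on $\cP(z)$ for some $L$.

\noindent In case (ii), even without ordering at $t_1$, we have $\int_D(z-Z)_+(t)\leq e^{L(t-t_1)}\int_D(z-Z)_+(t_1)$.
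\end{lemma}
\begin{proof}
The function $s\mapsto\min\{s^p,Ls\}$ is non-decreasing and Lipschitz, and $z^p-Z^p\leq Z^{p-1}(z-Z)$ when $z>Z>0$. So in both cases $(g_1-g_2)_+\leq C(z-Z)_+$ in (F1), with $C=L$ in case (ii). Gronwall's lemma concludes.
\end{proof}

The barrier in the next proof is an explicit substitute for the absolute minimal solution of \cite{dPV90}.

\begin{lemma}[Spreading]\label{lem.spread}
There are $c,T_1>0$, depending on $m,p,N$, such that every supersolution with $u(x_0,t_0)>0$, $x_0\neq0$, satisfies

(a) $u(x,t)\geq c|x_0|^a(t-t_0)^n$ for $0<t-t_0\leq1$ and $|x-x_0|\leq c|x_0|(t-t_0)^{1/\gamma}$;

(b) $u(x,t)\geq c(2^j|x_0|)^a$ for $t\geq t_0+(j+1)T_1$ and $|x|\leq3\cdot2^j|x_0|$, $j=0,1,\dots$
\end{lemma}
\begin{proof}
By scaling, let $|x_0|=1$ and $t_0=0$. Let $b=0$ for $t\leq0$, and for $0<t\leq2$ let $b$ have pressure
\begin{equation}\label{bump}
\eps t^{(m-1)n}\left(1-\frac{|x-x_0|^2}{\varrho(t)^2}\right)_+,\qquad \varrho(t)^2=2\gamma\eps t^{2/\gamma}.
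\end{equation}
By \eqref{press}, $b_t-\Delta b^m=(n+N/\gamma)b/t$. Also $b^{1-p}\leq C\eps^{(1-p)/(m-1)}t$. Fix $\eps$ so small that $\varrho(2)\leq1/2$ and $(n+N/\gamma)b/t\leq2^{-\sigma}b^p$. Then $b$ is a subsolution, and it is tame on $[s,2]$ for each $s>0$. For small $s$ we have $b(s)\leq u(0)$, hence $b(t+s)\leq u(t)$. Letting $s\to0$ gives (a). In particular positivity persists, and in the original variables
\begin{equation}\label{nondeg}
u(x_0,t)\geq c|x_0|^a\min\{t-t_0,1\}^n\qquad\hbox{for all }t>t_0.
\end{equation}

By (a), a fixed Barenblatt solution centered at $x_0$ lies below $u(1)$. It is tame, so $u(T_1)\geq c$ in $\overline B_3$ for a universal $T_1$. Since $t_0$ may be replaced by any later time, (b) holds for $j=0$. Applying this to a point of norm $2|x_0|$ and iterating gives the general case.
\end{proof}

It follows that, for a global supersolution, $R_u$ is \emph{finite and non-decreasing}. Indeed, $R_u(t_0)=\infty$ would force $u(0,t_0+T_1)=\infty$.

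\begin{lemma}[Upper bound]\label{lem.upper}
A global solution defined at time $t-1$ satisfies $u(x,t)\leq CR_u(t)^a$, with $C=C(m,p,N)$.
\end{lemma}
\begin{proof}
We may assume $t=1$ and $R_u(1)=1$, so that $u=0$ on $\partial B_1\times[0,1]$. Let $Z=k(s)(4-|x|^2)^{1/m}$ with $k(s)=Ks^{-1/(m-1)}$. In $B_1\times(0,1]$,
$$
\cL Z\geq k^m\left(2N-\frac{4K^{1-m}}{m-1}-4K^{p-m}\right)\geq0
$$
for $K$ large. Since $Z\geq K$, and $Z\to\infty$ as $s\to0$, Lemma \ref{lem.comp}(ii) applies.
\end{proof}

\begin{lemma}[No contact]\label{lem.contact}
Let $z\leq Z$ be solutions near time $t$. If $\supp z(t)$ is compact and $Z(t)>0$ on it, then $z(t)<Z(t)$ on it.
\end{lemma}
\begin{proof}
The set $\{x\in\supp z(t):z(x,t)=Z(x,t)\}$ is compact. Both functions are positive on it, so it is also open, by (F3). Hence it is empty.
\end{proof}

The following construction is that of \cite{dPV91,IMS}.

\begin{lemma}[Minimal solutions]\label{lem.min}
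Let $m+p\geq2$. Every continuous, compactly supported $u_0\geq0$ is the initial value of a minimal solution. A minimal solution lies below every supersolution in $D\times[t_1,t_2]$ which dominates it on the parabolic boundary.
\end{lemma}
\begin{proof}
Choose $\tau$ with $u_0\leq U_*(\tau)$. Let $u_L$ solve the Dirichlet problem in a large ball with reaction $|x|^\sigma\min\{u_L^p,Lu_L\}$. It is tame, so $u_L(t)\leq U_*(t+\tau)$, and it extends by zero to $\real^N\times[0,\infty)$. By (F2), a sequence with $L\to\infty$ converges to a solution $u$, and $u_L\leq u$ by Lemma \ref{lem.comp}(i). A supersolution which dominates $u$ on a parabolic boundary therefore dominates every $u_L$ inside, and hence $u$. So $u$ is minimal. Any minimal solution coincides with the one just built from its value at time $t_1$.
\end{proof}

\section{Eternal solutions and their positivity sets}\label{sec.sets}

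\subsection{Proof of Theorem \ref{th.1}}

\noindent\textbf{Uniqueness.} Let $\cP(u)\subseteq\cP(\overline u)$ and $R=R_{\overline u}\geq R_u$. Fix $\eps\in(0,1)$. It suffices to prove $u(t)\leq\overline u(t+\eps)$ for all $t$. By \eqref{nondeg},
\begin{equation}\label{low}
\overline u(x,t+\tau)\geq c\eps^n|x|^a\qquad\hbox{for }(x,t)\in\cP(u),\ \tau\geq\eps.
\end{equation}
Since $\sigma=a(1-p)$, Lemma \ref{lem.comp}(ii) applies with some $L=L(\eps)$. Together with Lemma \ref{lem.upper} it gives, for $s<t$ and $\tau\geq\eps$,
\begin{equation}\label{L1}
M_\tau(t):=\int_{\real^N}(u(t)-\overline u(t+\tau))_+\leq e^{L(t-s)}M_\tau(s)\leq Ce^{L(t-s)}R(s)^{a+N}.
\end{equation}
If $\liminf_{s\to-\infty}e^{-Ls}R(s)^{a+N}=0$, then $M_\eps\equiv0$ and we are done. So assume
\begin{equation}\label{slow}
R(s)\geq ce^{L's}\quad\hbox{for }s\leq0,\qquad L'=L/(a+N).
\end{equation}

By Lemmas \ref{lem.spread}(b) and \ref{lem.upper}, there is $T_2\geq1$ with $M_\tau\equiv0$ for all $\tau\geq T_2$. Let $\tau^*\in[\eps,T_2]$ be the least number such that $M_\tau\equiv0$ for all $\tau\geq\tau^*$, and suppose $\tau^*>\eps$. Put $T=T_1+T_2+1$ and $K=2e^{2TL'}$. There are $s_j\to-\infty$ with
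\begin{equation}\label{doub}
R(s_j+T)\leq KR(s_j-T),
\end{equation}
since otherwise $R$ would decay too fast for \eqref{slow}. Take $\tau_j\uparrow\tau^*$ with $M_{\tau_j}\not\equiv0$. By \eqref{L1}, $M_{\tau_j}(s)>0$ for all sufficiently negative $s$. Passing to a subsequence of $(s_j)$, we may thus assume $M_{\tau_j}(s_j)>0$. With $\lambda_j=R(s_j)$, define
$$
z_j(x,t)=\lambda_j^{-a}u(\lambda_jx,s_j+t),\qquad Z_j(x,t)=\lambda_j^{-a}\overline u(\lambda_jx,s_j+\tau^*+t).
$$
For $|t|\leq1$ these solutions are supported in $\overline B_K$ and uniformly bounded, by \eqref{doub} and Lemma \ref{lem.upper}. Along a subsequence they converge uniformly for $|t|\leq1/2$ to solutions $z\leq Z$. There are points $y_j$ with $z_j(y_j,0)>Z_j(y_j,\tau_j-\tau^*)$, and we may assume $y_j\to y$. Then $z(y,0)=Z(y,0)$.

By \eqref{low}, $Z(x,0)\geq c\eps^n|x|^a$ for $x\in\supp z(0)$ and for $x=y$. By Lemma \ref{lem.spread}(b) and \eqref{doub}, $Z(0,0)\geq cK^{-a}$. So $Z(0)$ is positive on $\supp z(0)$ and at $y$. Hence $y\in\supp z(0)$, which contradicts Lemma \ref{lem.contact}. Therefore $\tau^*=\eps$, and (a) is proved.

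\medskip

\noindent\textbf{Existence.} Let $u^0=Z$, and recall that $R_Z$ is locally bounded. Given the supersolution $u^j$, put $u^{j+1}=u^j$ for $t\leq-j$, and continue it for $t>-j$ by solving
$$
\partial_tu^{j+1}-\Delta(u^{j+1})^m=|x|^\sigma(u^j)^p
$$
in large balls. By (F1), $u^{j+1}\leq u^j$. Thus $u^{j+1}$ extends by zero and is again a supersolution. By (F2), the $u^j$ decrease locally uniformly to an eternal solution $u\leq Z$.

Let $(x_0,t_0)\in\cP(Z)$. Let $b$ be the subsolution \eqref{bump}, scaled to be centered at $x_0$ and started at time $t_0-s$. For small $s$ we have $b\leq Z$ for $t\leq t_0$. If $b\leq u^j$ for $t\leq t_0$, then $b_t-\Delta b^m\leq|x|^\sigma(u^j)^p$ there, and (F1) gives $b\leq u^{j+1}$. Hence $u(x_0,t_0)\geq b(x_0,t_0)>0$, and $\cP(u)=\cP(Z)$. \qed

\subsection{Rescaled limits}

By \eqref{nondeg} and Theorem \ref{th.1}(a), eternal solutions are non-decreasing in time. A critical solution $U$ is positive at $x=0$ by Lemma \ref{lem.spread}(b). So \eqref{nondeg} and Lemma \ref{lem.contact} give
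\begin{equation}\label{strict}
U(t)<U(t+\eps)\quad\hbox{on }\supp U(t),\qquad\eps>0.
\end{equation}

Let $\omega\in\{+\infty,-\infty\}$, and let $u$ be a global solution, eternal if $\omega=-\infty$. We say that $u$ \emph{converges to $U$ at $\omega$} if \eqref{conv} holds with $\delta(t)\to0$ as $t\to\omega$. Consider the hypothesis
\begin{equation}\label{H}
0<\liminf_{t\to\omega}e^{-\beta^*t}R_u(t)\leq\limsup_{t\to\omega}e^{-\beta^*t}R_u(t)<\infty.
\end{equation}
Under \eqref{H}, Lemma \ref{lem.upper} and (F2) show that, for any $t_j\to\omega$, the solutions
$$
u_j(x,t)=e^{-\alpha^*t_j}u(e^{\beta^*t_j}x,t+t_j)
$$
have a subsequence converging to an eternal solution, uniformly on bounded time intervals. We call such limits the \emph{rescaled limits} of $u$.

\begin{lemma}\label{lem.lim}
If \eqref{H} holds and the only rescaled limit is a critical solution $U$, then $u$ converges to $U$ at $\omega$.
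\end{lemma}
\begin{proof}
Let $t_j\to\omega$ and $\eps>0$. By \eqref{strict}, $u_j(0)\geq U(-\eps)$ for large $j$. Suppose that $u_j(x_j,0)>U(x_j,\eps)$ along a subsequence, with $x_j\to x$. Then $U(x,\eps/2)>0$, by \eqref{nondeg} if $x\neq0$ and automatically if $x=0$. So $U(x,0)\geq U(x,\eps)>U(x,\eps/2)$ by \eqref{strict}, which contradicts monotonicity in time.
\end{proof}

\section{Analysis of the range $m+p>2$}\label{sec.large}

In this section $U=U_*$, $f=f_{\beta^*}$, $(\alpha,\beta)=(\alpha^*,\beta^*)$ and $r=|x|e^{-\beta t}$.

\subsection{Barriers near the interface}

Integrating the equation of the profile over $(r,1)$ and using \eqref{types}, we find as $r\to1$
$$
r^{N-1}(f^m)'+\beta r^Nf=\int_r^1s^{N-1}\left(s^\sigma f^p-(\alpha+N\beta)f\right)ds=O\left((1-r)^{1+p/(m-1)}\right)=o(f).
$$
Hence $e^{-\alpha t}U_t=\alpha f-\beta rf'\sim\beta^2f^{2-m}/m$, and
\begin{equation}\label{ratios}
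U/U_t\to0,\qquad |x|^\sigma U^p/U_t\to0\qquad\hbox{as }r\to1.
\end{equation}
Both quotients depend on $r$ only. For $z(x,t)=kU(x,t_1+\lambda t)$ we have
\begin{equation}\label{kl}
z_t-\Delta z^m=k^m|x|^\sigma U^p-(k^m-k\lambda)U_t,
\end{equation}
where $U$ and $U_t$ are evaluated at $(x,t_1+\lambda t)$.

\begin{lemma}\label{lem.Umin}
The solution $U$ is minimal, and every global solution satisfies
\begin{equation}\label{growth}
R_u(t)\geq cR_u(s)e^{\beta^*(t-s)}\qquad\hbox{for }t\geq s.
\end{equation}
\end{lemma}
\begin{proof}
Take $k=1$ and $\lambda<1$ in \eqref{kl}. Since $U_t\geq0$, $z$ is a subsolution, and by \eqref{ratios} it is tame on bounded time intervals. Letting $\lambda\to1$, we see that a supersolution lying above $U$ at one time stays above it. By Lemma \ref{lem.spread}(b), $u(s+T_1)\geq U(\tau)$ with $e^{\beta\tau}=cR_u(s)$. This and the monotonicity of $R_u$ give \eqref{growth}.
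\end{proof}

The next lemma turns a gap in the interior into a proportional displacement of the interface.

\begin{lemma}\label{lem.gain}
There are $r_1\in(0,1)$ and $T,c,\eta_0>0$ such that, for $0<\eta\leq\eta_0$ and any global solution $u$:

(a) if $u(0)\geq U(0)$ and $u\geq U+\eta$ in $\overline B_{r_1}\times[0,T]$, then $u(T)\geq U(T+c\eta)$;

(b) if $u$ is minimal, $u(0)\leq U(0)$ and $u\leq U-\eta$ in $\overline B_{r_1}\times[0,T]$, then $u(T)\leq U(T-c\eta)$.
\end{lemma}
\begin{proof}
Let $m_1=(m-1)/2$. By \eqref{ratios}, choose $T>0$ so small that $(m-p)|x|^\sigma U^p\leq m_1U_t/2$ for $e^{-3\beta T}\leq r<1$. Then choose $r_1\in(e^{-\beta T},1)$ so close to $1$ that $m_1TU_t\geq4U$ where $U>0$, for $|x|\geq r_1$ and $|t|$ small. For small $\eps$ of either sign, set
$$
z_\eps(x,t)=(1+\eps)U\big(x,t+\eps m_1(t-T/2)\big),\qquad |x|\geq r_1,\ 0\leq t\leq T.
$$
By \eqref{kl},
$$
\cL z_\eps=\big((m-p)\eps+O(\eps^2)\big)|x|^\sigma U^p-\big(m_1\eps+O(\eps^2)\big)U_t.
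$$
So $z_\eps$ is a supersolution for $\eps<0$ and a subsolution for $\eps>0$. In the latter case it is tame, by \eqref{kl} and \eqref{ratios}.

By the choice of $r_1$, for $\eps>0$ we have $z_\eps(0)\leq(1+\eps)e^{-2\eps}U(0)\leq U(0)$. In the same way $z_\eps(0)\geq U(0)$ for $\eps<0$. On $|x|=r_1$ we have $|z_\eps-U|\leq C|\eps|$.

In case (a), take $\eps=\eta/C$. Lemma \ref{lem.comp}(i) in a large annulus gives $u(T)\geq z_\eps(T)\geq U(T+\eps m_1T/2)$ for $|x|\geq r_1$. For $|x|\leq r_1$ the same bound follows from $u\geq U+\eta$, if $C$ is large. In case (b), take $\eps=-\eta/C$ and use Lemma \ref{lem.min}.
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop.large}
Under \eqref{H}, $u$ converges at $\omega$ to $U_*(\cdot,\cdot+\tau)$ for some $\tau$. If $u$ is minimal and $\omega=+\infty$, then $\delta(t)=O(e^{-\mu t})$.
\end{proposition}
\begin{proof}
Let $\tau_-(t)$ be the largest $\tau$ with $U(t+\tau)\leq u(t)$. It is non-decreasing by Lemma \ref{lem.Umin}, and bounded near $\omega$ by \eqref{H} and Lemma \ref{lem.spread}(b). After scaling, we may assume that its limit at $\omega$ is $0$. Then every rescaled limit satisfies $\overline u\geq U$. We claim that $\overline u=U$.

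Suppose that $\overline u=U>0$ at points with arbitrarily large time coordinate. By the strong maximum principle, $\overline u=U$ on all of $\{U>0\}$. Then $\overline u$ vanishes on the interface of $U$, and by \eqref{nondeg} it vanishes outside as well. So $\overline u=U$.

Otherwise $\overline u>U$ in $\{U>0\}$ for all large times. Lemma \ref{lem.gain}(a), suitably scaled, gives $\overline u(t_1)\geq U(t_1+2\eps)$ for some $t_1$ and $\eps>0$. By \eqref{strict}, $u_j(t_1)\geq U(t_1+\eps)$ for large $j$. This means $\tau_-(t_1+t_j)\geq\eps$, a contradiction. The claim is proved, and Lemma \ref{lem.lim} gives the convergence.

Now let $u$ be minimal and $\omega=+\infty$. The least $\tau_+(t)$ with $u(t)\leq U(t+\tau_+(t))$ is non-increasing, and $w(t)=\tau_+(t)-\tau_-(t)\to0$. Fix a large $t_0$ and put $w_0=w(t_0)$. After translation and scaling, $t_0=-1$ and $U(t)\leq u(t)\leq U(t+w_0)$ for $t\geq-1$. Since $U(0,t)=e^{\alpha t}f(0)$, one of the two non-negative differences is at least $cw_0$ at $(0,-1/2)$. By the Harnack inequality it is at least $c'w_0$ in $\overline B_{(1+r_1)/2}\times[0,T]$. Lemma \ref{lem.gain}, applied to $U$ or to its dilate $U(\cdot,\cdot+w_0)$, yields $w(t_0+T+1)\leq(1-c'')w(t_0)$. The constants depend only on $m,p,N$, so $w$ decays exponentially.
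\end{proof}

\section{Analysis of the range $m+p=2$}\label{sec.equal}

Here $\sigma=2$, $\beta=\beta^*=2\sqrt m$, and where the pressure is positive it solves
\begin{equation}\label{press2}
v_t=(m-1)v\Delta v+|\nabla v|^2+m|x|^2.
\end{equation}
Write $v=e^{2\beta t}V(\xi,t)$ with $\xi=e^{-\beta t}x$, and $V=(\psi-\sqrt m|\xi|^2/2)_+$. Then \eqref{press2} becomes
\begin{equation}\label{psi}
\psi_t=(m-1)V(\Delta\psi-N\sqrt m)+|\nabla\psi|^2-4\sqrt m\,V\qquad\hbox{in }\{V>0\}.
\end{equation}

\subsection{A lower bound for the speed of the interface}

Let $\dist$ be the distance of the metric $|dx|/|x|$ on $\real^N\setminus\{0\}$. Thus $\dist(x,x_0)^2=\log^2(|x|/|x_0|)+\phi^2$, where $\phi$ is the angle between $x$ and $x_0$. For $N=1$ we only consider points of the same half-line. The barrier below is motivated by the fronts with cut-off of \cite{BD}.

\begin{lemma}\label{lem.Huy}
If $u$ is a supersolution and $(x_0,t_0)\in\cP(u)$, then $u(x,t)>0$ whenever $\dist(x,x_0)<2\sqrt m\,(t-t_0)$.
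\end{lemma}
\begin{proof}
Let $|x_0|=1$, $t_0=0$ and $0<c<2\sqrt m$. Choose $\eta,s_0>0$, depending on $c$ and $m$, with $m|x|^2\geq c^2/4+2\eta$ for $|x-x_0|\leq2cs_0$. Let $\varphi=0$ on $(-\infty,0]$, and on $(0,\infty)$ let $\varphi$ be the non-decreasing solution to
$$
(\varphi')^2=\Big((c+1)^2-\frac{2\eta}{m-1}\log_+\varphi\Big)_+.
$$
It is linear while $\varphi\leq1$, satisfies $(m-1)\varphi|\varphi''|\leq\eta$, and is eventually constant. Take $r_0\leq cs_0$ such that $u(0)>0$ in $\overline B(x_0,r_0)$, and consider the pressure
$$
v=\eps\varphi\Big(\frac{r_0+ct-|x-x_0|}{\eps}\Big),\qquad0\leq t\leq s_0.
$$
For small $\eps$ it is initially below the pressure of $u$, and it is constant for $|x-x_0|\leq r_0/2$. Where $v>0$,
$$
v_t-(m-1)v\Delta v-|\nabla v|^2=c\varphi'-(\varphi')^2-(m-1)\varphi\varphi''+O(\eps/r_0)\leq m|x|^2.
$$
Where $v<\eps$, the left-hand side equals $-(c+1)+O(\eps/r_0)<0$. So $v$ is the pressure of a tame subsolution, and $u(x,t)>0$ for $|x-x_0|\leq ct$, $t\leq s_0$. The lemma follows by applying the scaled form of this statement in short steps along a geodesic, and letting $c\to2\sqrt m$.
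\end{proof}

In particular $e^{-\beta t}R_u(t)$ is non-decreasing, so \eqref{growth} holds in this range too.

\begin{proposition}\label{prop.equal}
Every critical solution is minimal. Under \eqref{H}, $u$ converges at $\omega$ to a critical solution, which is a time translate of $U_*$ if $N\geq2$.
\end{proposition}
\begin{proof}
Let $U$ be critical. Let $\widetilde U=U$ for $t\leq t_1$, continued by the minimal solution for $t>t_1$. Then $\widetilde U\leq U$. Lemma \ref{lem.Huy}, applied along rays, gives $\cP(U)\subseteq\cP(\widetilde U)$. So $\widetilde U=U$ by Theorem \ref{th.1}.

Assume \eqref{H} and $N\geq2$, and let $\rho=\lim_{t\to\omega}e^{-\beta t}R_u(t)$. A rescaled limit $\overline u$ vanishes for $|x|\geq\rho e^{\beta t}$. Conversely, let $|x|=\rho e^{\beta t-\eta}$ with $\eta>0$. Given $s>0$, there are $x_j$ with $u_j(x_j,t-s)>0$ and $|x_j|\to\rho e^{\beta(t-s)}$. If $s$ is large, then
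$$
\limsup_j\dist(x,x_j)\leq\big((\beta s-\eta)^2+\pi^2\big)^{1/2}<\beta s-\eta/2.
$$
By Lemma \ref{lem.Huy}, $u_j(x,t-\eta/(2\beta))>0$ for large $j$, and \eqref{nondeg} gives $\overline u(x,t)>0$. Thus $\cP(\overline u)=\{0<|x|<\rho e^{\beta t}\}$, and Theorem \ref{th.1} identifies $\overline u$ as a fixed time translate of $U_*$.

If $N=1$, we argue in the same way on each half-line. This gives $\cP(\overline u)=\{-\rho_-e^{\beta t}<x<\rho_+e^{\beta t},\ x\neq0\}$, where $\rho_\pm$ do not depend on the sequence and are positive by Lemma \ref{lem.spread}(b). By Theorem \ref{th.1}, $\overline u$ is unique and self-similar. In both cases Lemma \ref{lem.lim} concludes.
\end{proof}

\subsection{The rate of convergence for $N\geq2$}

Let $U=U_*$ and $y=\beta t-\log|x|$. For $v=|x|^2w(y,t)$, Eq. \eqref{press2} reads
\begin{equation}\label{weq}
w_t=(m-1)ww_{yy}+(w_y-\sqrt m)^2+w(b_2w-b_1w_y),
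\end{equation}
with $b_1=(m-1)(N+2)+4$ and $b_2=2N(m-1)+4$. The solution $U$ corresponds to a non-decreasing stationary solution $\Phi(y)$, positive exactly for $y>0$. We claim that, for some $y_0>0$,
\begin{equation}\label{Phi}
0<c\leq\Phi'\leq\sqrt m+2\Phi\qquad\hbox{on }(0,y_0].
\end{equation}
Indeed, the radial function $\psi$ associated with $U$ has $\psi'(0)=0$, and \eqref{psi} gives $\Delta\psi>0$ wherever $\psi'=0$. Hence $\psi'>0$ on $(0,1)$. Since $\psi'=|\xi|(\sqrt m+2\Phi-\Phi')$, this is the upper bound. Next, by \eqref{weq}, $\Phi''<0$ wherever $\Phi'\leq\sqrt m/2$ and $\Phi$ is small. Choosing $y_0$ small with $\Phi'(y_0)>0$, we get $\Phi'\geq\min\{\sqrt m/2,\Phi'(y_0)\}$ on $(0,y_0]$.

The next lemma turns a gap between interfaces into a proportional gap everywhere.

\begin{lemma}\label{lem.gain2}
There are $T,c,\eps_0>0$ with the following property. Let $0<\eps\leq\eps_0$, and let $u$ be a global solution with $U(t-\eps_0)\leq u(t)\leq U(t+\eps_0)$ for $t\geq-1$.

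(a) If $u(0)\geq U(0)$, and $u(x,t)>0$ for $|x|<e^{\beta t+\eps}$, $t\geq-1$, then $u(T)\geq U(T+c\eps)$.

(b) If $u$ is minimal, $u(0)\leq U(0)$ and $R_u(0)\leq e^{-\eps}$, then $u(T)\leq U(T-c\eps)$.
\end{lemma}
\begin{proof}
\emph{The barrier.} Let
$$
\ell(t)=\min\{\ell_0+\nu t,\ell_1\},\qquad q=(1-\zeta/\ell)_+,\qquad s(\zeta,t)=k(t)q^2,
$$
with $\ell_0<\ell_1\leq y_0$ and $|k|\leq\ell_0/4$. For $\zeta\geq0$ we have $J:=(1-s_\zeta)^{-1}\in[2/3,2]$. Define $w$ by
$$
w(y,t)=\Phi(\zeta),\qquad y=\zeta-s(\zeta,t),\quad\zeta>0,
$$
and $w=0$ for $y\leq-k(t)$. Let $z$ be the function with pressure $|x|^2w$. It equals $U$ for $y\geq\ell$, and the junction is $C^1$. For $0<\zeta<\ell$,
$$
w_t=J\Phi's_t,\qquad w_y=J\Phi',\qquad w_{yy}=J^2\Phi''+J^3\Phi's_{\zeta\zeta}.
$$
Let $E$ be the left-hand side of \eqref{weq} minus the right-hand side. Eliminating $\Phi''$ by the equation for $\Phi$, and using \eqref{Phi}, we obtain
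$$
J^{-2}E=J^{-1}\Phi's_t-(m-1)J\Phi\Phi's_{\zeta\zeta}+2\sqrt m(\sqrt m-\Phi')s_\zeta-ms_\zeta^2+O(\zeta|s_\zeta|).
$$
Here
$$
s_\zeta=-\frac{2kq}{\ell},\qquad s_{\zeta\zeta}=\frac{2k}{\ell^2},\qquad s_t=k'q^2+\frac{2kq\zeta\ell'}{\ell^2},\qquad \sqrt m-\Phi'\geq-C\zeta.
$$
If $k$ is a positive constant, then
$$
J^{-2}E\leq\frac{k\zeta}{\ell^2}(C\nu+C\ell_1-c).
$$
If $k<0$ and $k'\geq0$, then
$$
J^{-2}E\geq\frac{|k|\zeta}{\ell^2}(c-C\nu-C\ell_1)+q^2\Big(ck'-\frac{4mk^2}{\ell^2}\Big).
$$
Fix $\nu$ and $\ell_1$ small, and put $T=\ell_1/\nu+1$. Then $z$ is a subsolution if $k\equiv\ell_0/4$. It is a supersolution if $k(0)=-\ell_0/4$ and $k'=C_1k^2/\ell^2$ with $C_1$ large. Since $\int_0^T\ell^{-2}dt\leq C/\ell_0$, in both cases $|k|\geq c\ell_0$ on $[0,T]$.

\emph{Comparison.} In case (a), \eqref{nondeg} shows that the pressure of $u$ is at least $c\eps|x|^2$ for $|x|\leq e^{\beta t+\eps/2}$, $t\geq0$. Take $k\equiv\ell_0/4$, where $\ell_0$ is a small fixed multiple of $\eps$. Then $z(0)\leq u(0)$, and Lemma \ref{lem.comp}(ii) gives $z\leq u$ on $[0,T]$. In case (b), take $\ell_0=\eps/2$ and $k<0$ as above. Then $u(0)\leq z(0)$, and Lemma \ref{lem.min} gives $u\leq z$.

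For $t\in[T-1,T]$ we have $\ell=\ell_1$, so $|s|\geq|k|/4\geq c\eps$ for $\zeta\leq\ell_1/2$. Hence, at these times and in the region $y\leq\ell_1/3$, we get $u(t)\geq U(t+c\eps)$ in case (a) and $u(t)\leq U(t-c\eps)$ in case (b).

Since $U$ is minimal, and so is $u$ in case (b), $u-U$ has a fixed sign for $t\geq0$. By \eqref{Phi}, $|u-U|\geq c\eps$ at $y=\ell_1/3$, $t=T-1$. If $\eps_0$ is small, the Harnack inequality applies in $\{y>\ell_1/6\}$, origin included. It gives $|u-U|\geq c'\eps$ in $\{y\geq\ell_1/3\}$ at time $T$. As $U_t$ is bounded there, the conclusion holds in this region too, with a smaller $c$.
\end{proof}

\begin{proposition}\label{prop.rate}
Let $N\geq2$. A minimal solution satisfying \eqref{H} at $+\infty$ converges with $\delta(t)=O(1/t)$. For some initial data, $\delta(t)\geq c/t$ necessarily.
\end{proposition}
\begin{proof}
After scaling, the limit is $U$. Let $\tau_-(t)\leq0\leq\tau_+(t)$ be the optimal shifts with $U(t+\tau_-)\leq u(t)\leq U(t+\tau_+)$. They tend to $0$ monotonically. Let $\chi(t)=t-\beta^{-1}\log R_u(t)\geq0$. For large $t$, the scaled form of Lemma \ref{lem.gain2}(b), with $\eps=\beta(\tau_++\chi)$, gives
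$$
\tau_+(t+T)\leq\tau_+(t)-c\big(\tau_+(t)+\chi(t)\big).
$$
So $\tau_+$ and $\chi$ decay exponentially. Apply Lemma \ref{lem.Huy} to the outermost points of the positivity set at time $t/2$. Since $(\beta^2t^2/4-\pi^2)^{1/2}=\beta t/2-O(1/t)$, and since $u(t)\geq U(t+\tau_-)$ at the inner points, we get $u(x,t)>0$ for $|x|<e^{\beta(t-C/t)}$ and $t$ large. Whenever $|\tau_-(t)|\geq2C/(t-1)$, Lemma \ref{lem.gain2}(a) applies with $\eps=\beta|\tau_-(t)|/2$. Therefore
$$
|\tau_-(t+T)|\leq\max\{(1-c)|\tau_-(t)|,\ 2C/(t-1)\},
$$
and $\tau_-(t)=O(1/t)$.

For optimality, fix a unit vector $\xi_0$ and take
$$
\psi(\xi,t)=\frac{\sqrt m}{2}-\frac{|\xi-\xi_0|^2}{4(t+1)}.
$$
Since $\psi_t=|\nabla\psi|^2$ and $\Delta\psi<0$, this defines a supersolution $Z$ by \eqref{psi}. The minimal solution with $u(0)=Z(0)$ has $R_u(0)=1$ and $u\leq Z$. By Lemma \ref{lem.Huy}, $R_u(t)=e^{\beta t}$, so its limit is $U$. But $Z$ vanishes at $\xi=-r\xi_0$ whenever $0\leq1-r\leq1/(2\sqrt m(t+1))$. This forces $\delta(t)\geq c/t$.
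\end{proof}

\section{Proofs of the main results for $m+p\geq2$}\label{sec.proofs}

\subsection{Proof of Theorem \ref{th.2}}

\noindent\textbf{Necessary conditions.} Let $u$ be given by \eqref{SSS}. Then $R_u(t)=R_u(0)e^{\beta t}$, so \eqref{growth} gives $\beta\geq\beta^*$. Lemmas \ref{lem.spread}(b) and \ref{lem.upper} give $\alpha=a\beta$ and $f(0)>0$. By \eqref{nondeg}, the bounded open set $\{f>0\}$ is star-shaped about the origin, which defines $h$.

Lemma \ref{lem.spread}(a) gives $h(\theta)-h(\theta')\leq\beta s$ if $|\theta-\theta'|\leq cs^{1/\gamma}$ with $s\leq1$. Lemma \ref{lem.spread}(b) gives $h(\theta)-h(\theta')\leq\beta T_1$ in all cases. Thus $[h]_\gamma\leq C\beta$. By Theorem \ref{th.1}, $\beta$ and $h$ determine $f$.

A critical solution satisfies \eqref{H} and is its own rescaled limit. So (a) follows from Propositions \ref{prop.large} and \ref{prop.equal}.

\medskip

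\noindent\textbf{Existence.} By scaling, $\cH_\beta$ is invariant under the addition of constants. By Theorem \ref{th.1}, it suffices to find a continuous $W\geq0$ with the prescribed positivity set such that
\begin{equation}\label{super}
\mathcal EW:=\Delta W^m+\beta\xi\cdot\nabla W-a\beta W+|\xi|^\sigma W^p\leq0.
\end{equation}
Indeed, $e^{a\beta t}W(e^{-\beta t}x)$ is then an eternal supersolution. The eternal solution with the same positivity set is self-similar, by uniqueness.

In the exceptional case with $\beta=\beta^*$, take $\psi=\sqrt m/2+\eps\chi(\xi)$, where $\chi$ is smooth, $\chi=0$ for $\xi\leq-1/2$ and $\chi=1$ for $\xi\geq1/2$. For small $|\eps|$ the right-hand side of \eqref{psi} is negative in $\{V>0\}=(-1,(1+2\eps/\sqrt m)^{1/2})$. This settles that case. From now on $\beta>\beta^*$.

\smallskip

\emph{Step 1. A radial supersolution.} If $m+p>2$, let $W_0=f_\beta$. If $m+p=2$, let $W_0$ have pressure $\sqrt m(1-r^2)_+/2$. Then \eqref{super} holds for $W_0$: in the second case this follows from \eqref{press2} and $\beta>2\sqrt m$. In both cases $W_0\sim C_0(1-r)^n$ as $r\to1$.

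For $d=\rho-r>0$ we compute $\mathcal E(Ad^n)=d^{n-1}Q(d,r)$, where
$$
Q(d,r)=A^mmn\Big((mn-1)d^{2/\gamma-2}-\frac{N-1}{r}d^{2/\gamma-1}\Big)-\beta nAr-a\beta Ad+r^\sigma A^p.
$$
We can choose $A>C_0$ with $Q(0,1)<0$. If $m+p>2$, then $Q(0,1)=A^p-\beta nA$, and any large $A$ will do. If $m+p=2$, then $Q(0,1)=A^p(S^2-\beta S+m)/m$ with $S=mA^{m-1}/(m-1)$. We take $S=\beta/2$, which exceeds the value $\sqrt m$ corresponding to $C_0$.

Fix $\eta>0$ and $\ell\in(0,1/2)$ such that $Q\leq-\eta$ for $0<d\leq\ell$, $|r-1|\leq\ell$, and such that $A\ell^n>W_0(1-\ell)$. Fix $\rho<1$ so close to $1$ that $A(\rho-r)^n>W_0(r)$ at $r=1-\ell$. Let $r_1\in(1-\ell,\rho)$ be the first point where these two functions meet. At $r_1$ the slope of $A(\rho-r)^n$ is at most that of $W_0$. So the function equal to $W_0$ for $r\leq r_1$ and to $A(\rho-r)_+^n$ for $r\geq r_1$ satisfies \eqref{super}.

\smallskip

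\emph{Step 2. Deformation of the interface.} We use a regularized distance, as in \cite{Li}. Let $[h]_\gamma\leq\eps$, normalized so that $e^h$ takes the value $\rho$. Extend $g=e^h-\rho$ homogeneously of degree zero, and put $d_0=(\rho-r_1)/2$. Let $g_d(\theta)$ be the mollification of $g$ at scale $d^{1/\gamma}$, multiplied by a smooth cut-off in $d$ which equals $1$ near $0$ and vanishes for $d\geq d_0$. Then $g_d\to g$ as $d\to0$, and
$$
|g_d|\leq C\eps,\qquad|\partial_d^i\nabla_\theta^jg_d|\leq C\eps d^{1-i-j/\gamma}\quad(1\leq i+j\leq2).
$$
For small $\eps$, the relation $r=\rho-d+g_d(\theta)$ therefore defines a smooth function $d(r\theta)\in(0,2d_0]$ for $r_1\leq r<e^{h(\theta)}$. It equals $\rho-r$ near $r_1$ and tends to $0$ at the outer boundary. Implicit differentiation, with $\gamma\leq1$, gives
$$
d_r=-1+O(\eps),\qquad|\nabla d|^2=1+O(\eps d^{2-2/\gamma}),\qquad\Delta d=-\frac{N-1}{r}+O(\eps d^{1-2/\gamma}).
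$$
Let $W=W_0$ for $r\leq r_1$, $W=Ad^n$ for $r_1\leq r<e^{h(\theta)}$, and $W=0$ elsewhere. In the middle region,
$$
\mathcal EW=d^{n-1}\big(Q(d,r)+O(\eps)\big)\leq0
$$
for $\eps$ small, and the junction at $r_1$ is that of Step 1.

It remains to check \eqref{super} across the outer boundary, which may be rough. Multiply a test function by $\vartheta(d/\kappa)$, where $\vartheta$ is smooth, $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. By the bounds above, the terms containing derivatives of $\vartheta$ are $O(\kappa^{mn-2/\gamma}+\kappa^{n-1})=O(\kappa^{n-1})$. They vanish as $\kappa\to0$, because $n>1$. So \eqref{super} holds in $\real^N$, and (b) is proved. \qed

\subsection{Proof of Theorem \ref{th.3}}

(a) If $\liminf_{t\to\infty}e^{-\beta^*t}R_u(t)<\infty$, then \eqref{growth} gives \eqref{H} at $+\infty$. Apply Proposition \ref{prop.large} or \ref{prop.equal}.

(b) Existence is Lemma \ref{lem.min}. A minimal solution stays below a time translate of $U_*$, so the second alternative in (a) holds. The rates and their optimality are given by Propositions \ref{prop.large} and \ref{prop.rate}.

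(c) Critical solutions are minimal, by Theorem \ref{th.2}(a) and Lemma \ref{lem.Umin} if $m+p>2$, and by Proposition \ref{prop.equal} if $m+p=2$. Conversely, let $u\not\equiv0$ be minimal and eternal. Then $R_u(s)>0$ for all $s$, since otherwise $u$ would vanish both before and after $s$. By Lemma \ref{lem.upper}, $u(s)\leq U_*(\tau)$ with $e^{\beta^*\tau}=CR_u(s)$. Minimality gives $R_u(0)\leq CR_u(s)e^{-\beta^*s}$ for $s\leq0$. Together with \eqref{growth}, this is \eqref{H} at $-\infty$.

So $u$ converges at $-\infty$ to a critical solution $U$. For each $\eps>0$, we thus have $U(t-\eps)\leq u(t)\leq U(t+\eps)$ for very negative $t$. Since $u$ and $U$ are both minimal, these inequalities persist for all later times. Hence $u=U$. \qed

\section{Non-existence in the case $m+p<2$}\label{sec.lower}

Infinite speed of propagation in this range was proved for other weights in \cite{dPV90,IMS}. For \eqref{eq1} it follows from Lemma \ref{lem.spread}, which holds for all exponents in \eqref{exp}.

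\begin{proof}[Proof of Theorem \ref{th.4}]
Let $u$ be a global supersolution and $(x_0,t_0)\in\cP(u)$. Applying Lemma \ref{lem.spread}(a) $j$ times, with time step $1/j$, we get
$$
R_u(t_0+1)\geq|x_0|\big(1+cj^{-1/\gamma}\big)^j.
$$
Since $\gamma>1$, the right-hand side tends to infinity with $j$. This contradicts the finiteness of $R_u$ established in Section \ref{sec.est}.
\end{proof}

\end{document}
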